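\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\id}{id}

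\begin{document}

\title{An $h$-principle for prequantum connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $h$-principle for open pointwise conditions on the curvature of a line bundle $L$, in which $L$ is replaced by $L^k\otimes\bC^q$ with $q$ fixed and $k$ large. Given a formal solution, the Chern character is the only obstruction. It follows that the existence and extension problems for integral symplectic forms have a complete answer in this stable sense: on a stably complex manifold the only condition is positivity of the volume. The resulting connections satisfy a vanishing theorem and carry a Toeplitz calculus. In particular a prequantized $b$-symplectic manifold of positive volume can be stably desingularized, which realizes a fixed multiple of its virtual quantization as a Hilbert space with observables, and every prequantized cosymplectic manifold has a stable filling.
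\end{abstract}

\maketitle

\section{Introduction}

A \emph{prequantum line bundle} over a closed manifold $M^{2n}$ is a line bundle $L$ with a connection whose curvature is a symplectic form. Its quantization is the index of the spin-c Dirac operator twisted by $L$. Guillemin, Miranda and Weitsman \cite{GMW} defined a formal quantization of $b$-symplectic manifolds \cite{GMP}, where the form has a logarithmic pole on a hypersurface $Z$. Braverman, Loizides and Song \cite{BLS} showed that it is again the index $Q(M,Z,\omega)$ of a twisted spin-c Dirac operator on $M$, and this was extended to normal crossing divisors in \cite{LLSS}.

The index depends only on the spin-c structure and on $c_1(L)$. In the symplectic case much more is true: for high powers of $L$ the cokernel vanishes, and functions act on the kernel by Toeplitz operators \cite{BMS,BU,MM1,MM2}. The proofs use the non-degeneracy of the curvature. So one would like to know which line bundles have a connection with non-degenerate curvature, or more generally with curvature in a given open set $\U\subset\wedge^2T^*M$.

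In rank one this is the existence problem for symplectic forms. In dimension four there are obstructions from gauge theory \cite{Taubes}, and for closed manifolds of higher dimension the problem is open \cite{El15}. Two relative versions arise in $b$-symplectic geometry. The first is to remove the pole of a $b$-symplectic form; the desingularization of \cite{GMW2} produces only a folded form. The second is to fill a cosymplectic manifold, which by \cite{FMM} is the same as realizing it as the singular locus of a closed oriented $b$-symplectic manifold. This is always possible in dimension three \cite{El04,FMM}.

In this paper we solve these problems after stabilization. Call a matrix-valued $2$-form \emph{diagonal} if it can be written $\sum_j\omega_je_j$, with real $2$-forms $\omega_j$ (the \emph{eigenforms}) and orthogonal projections $e_j$ adding up to $1$. We look for connections on $L^k\otimes\bC^q$ whose curvature, divided by $k$, is uniformly close to a diagonal form with eigenforms in $\U$. Chern--Weil theory gives a necessary condition: the class $e^{c_1(L)}$ must contain a closed form $\Phi$ with
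\begin{equation}\label{E:intro}
\Phi(y)\in\conv\{e^\omega:\omega\in\U_y\}\qquad\text{for all }y\in M.
\end{equation}
Our main result, Theorem~\ref{T:main}, is that \emph{\eqref{E:intro} is also sufficient}, for every open set $\U$ that has connected fibres and admits a formal solution, for instance a continuous section. The rank $q$ is independent of $k$, and the theorem holds relative to any closed subset.

When $\U$ consists of the non-degenerate forms, \eqref{E:intro} constrains only the top degree of $\Phi$. On a closed connected stably complex manifold the required connections therefore exist if and only if
\begin{equation}\label{E:vol}
\int_Mc_1(L)^n>0
\end{equation}
(Theorem~\ref{T:sympl}). We then say that $L$ is \emph{stably symplectic}. The relative form of this statement gives the stable desingularization and the stable filling. We also show that stably symplectic bundles can be quantized. The Dirac operator has a spectral gap, and the commutator of two Toeplitz operators is governed by the inverse of the curvature. For a $b$-symplectic manifold of positive volume the resulting Hilbert space $H_k$ satisfies
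\[
\dim H_k=q\cdot Q(M,Z,k\omega).
\]
We stress that the problems in rank one remain open. We have no estimate for $q$, and we do not treat group actions.

The closest earlier results are of two kinds. Simons and Sullivan \cite{SS} showed that every exact even form is, up to the rank, the Chern character form of a connection on a trivial bundle; there is no pointwise control of the curvature. Burago and Ivanov \cite{BI}, and De Rosa, Lei and Young \cite{DLY} for multivalued graphs, showed that when multiplicities are allowed the minors are the only constraint on the distribution of the tangent planes of a surface. Theorem~\ref{T:main} is an analogue of this for curvature, global and in the uniform norm. The surrounding paths in our proof come from Gromov's convex integration \cite{Gromov}. The device of changing one summand at a time, with the help of the others, is borrowed from the classification of $C^*$-algebras \cite{DE,TWW}. We also use a form of the Lipschitz control in $K$-theory due to Wang, Xie and Yu \cite{WXY}.

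The paper is arranged as follows. Section~\ref{S:statement} states the $h$-principle. In Section~\ref{S:torus} we construct families of connections on a torus with prescribed curvature spectrum, which is the main step. In Section~\ref{S:proof} we pull these back to $M$ by a rapidly oscillating map. Section~\ref{S:sympl} treats non-degenerate forms, and Section~\ref{S:Dirac} their quantization. The Appendix proves the lemma that we need from $K$-theory.

\section{Constraints on curvature}\label{S:statement}

All vector bundles are Hermitian and all connections are unitary. We normalize the curvature as $F(\nabla)=\frac{\i}{2\pi}\nabla^2$, so that the Chern character form is $\tr e^{F(\nabla)}$. Endomorphism-valued forms are always measured in the operator norm.

\subsection{The exponential hull}
Let $V$ be a real vector space with linear coordinates $p_a$, and let $\bA\subset\wedge^{\rm even}V^*$ be the affine space of forms with component $1$ in degree zero. For $U\subset\wedge^2V^*$ set
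\[
\widehat U=\conv\{e^C:C\in U\}\subset\bA .
\]

\begin{lemma}\label{L:box}
Let $C=\sum_{a<b}C_{ab}\,dp_a\wedge dp_b$, and let $G=\prod_{a<b}G_{ab}\subset\wedge^2V^*$ be a product of finite sets with $\min G_{ab}<C_{ab}<\max G_{ab}$. Then the forms $e^{C'}$, $C'\in G$, span $\wedge^{\rm even}V^*$, and $e^C$ is a convex combination of them with all coefficients positive. In particular, if $U$ is open then $\widehat U$ is open in $\bA$.
\end{lemma}

\begin{proof}
The expression $e^C=\prod_{a<b}(1+C_{ab}\,dp_a\wedge dp_b)$ is affine in each $C_{ab}$. Taking differences in these variables produces every even monomial. For the second claim, average over $G$ with respect to a product of probability measures on the $G_{ab}$ having full support and means $C_{ab}$.
\end{proof}

We will also use the elementary fact that an open convex set containing a line is invariant under translations along that line.

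\subsection{Statement of the $h$-principle}\label{SS:setup}
Let $M$ be a compact Riemannian manifold and $A\subset M$ a closed subset containing $\partial M$; both $A$ and $\partial M$ may be empty. Let $(L,\nabla^L)$ be a line bundle with curvature $\Omega$. Let $\U\subset\wedge^2T^*M$ be an open set with connected fibres, such that $\Omega(y)\in\U_y$ for $y\in A$.

\begin{definition}
A \emph{formal solution} is a continuous $2$-form $\Theta$ on $M$ with values in $r\times r$ matrices, for some $r\ge1$, which equals $\Omega\cdot\id$ near $A$ and is diagonal with eigenforms in $\U$ at each point.
\end{definition}

\begin{theorem}\label{T:main}
Suppose that a formal solution exists. The following are equivalent.
\begin{itemize}
\item[(a)] There is a form $\Psi$ of odd degrees, vanishing near $A$, such that $\Phi=e^\Omega+d\Psi$ satisfies $\Phi(y)\in\widehat\U_y$ for all $y\in M$.
\item[(b)] There is a compact set $\K\subset\U$ with the following property. For every $\epsilon>0$ there is $q\ge1$ such that, for all large $k$, the bundle $L^k\otimes\bC^q$ has a connection $\nabla$ which is the product connection near $A$, and for which $F(\nabla)/k$ is at each point within $\epsilon$ of a diagonal form with eigenforms in $\K$.
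\end{itemize}
\end{theorem}

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Take $\Phi=q^{-1}\tr e^{F(\nabla)/k}$. By the Chern--Simons formula $\Phi=e^\Omega+d\Psi$, with $\Psi$ vanishing near $A$. The values of $\Phi$ lie within $O(\epsilon)$ of the compact set $\bigcup_y\widehat\K_y$. This set is contained in $\bigcup_y\widehat\U_y$, which is open by Lemma~\ref{L:box}. So (a) holds when $\epsilon$ is small.
\end{proof}

The converse is proved in the next two sections.

\section{Connections on a torus}\label{S:torus}

Let $\bT=\bR^N/\bZ^N$. We identify $H^*(\bT,\bR)$ with the constant forms and write $\Lambda$ for the space of constant $2$-forms. The norm $|\cdot|$ of a form on $\bT$ is the supremum of the norms of its coefficients. Each integral $C\in\Lambda$ is the curvature of a line bundle $L_C$. By a \emph{family} we mean a family of smooth objects on $\bT$ that is continuous for the $C^\infty$ topology. Obstruction theory applies to families, since one can smooth in the $\bT$ direction.

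\subsection{Homotopies with bounded curvature}
The point of the next statement is that $R'$ depends neither on the bundle nor on the parameter space.

\begin{proposition}\label{P:homotopy}
For every $R$ there is $R'=R'(R,N)\ge R$ with the following property. Let $X$ be a finite complex, and let $\nabla_x,\nabla'_x$, $x\in X$, be two families of connections on a bundle $E\to\bT$ with $|F|\le R$. Then for all large $b$ the families $\nabla_x^{\oplus b}$ and $\nabla_x'^{\,\oplus b}$ are homotopic through families with $|F|\le R'$.
\end{proposition}

\begin{proof}
In this proof `bounded' means bounded in terms of $R$ and $N$. If $\nabla^1=\nabla^0+\alpha$, then the curvature of $\nabla^0+t\alpha$ is
\[
(1-t)F(\nabla^0)+tF(\nabla^1)-\tfrac{\i}{2\pi}t(1-t)\,\alpha\wedge\alpha .
\]
So two connections with bounded curvature and bounded difference are joined by a segment of connections with bounded curvature.

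\emph{Step 1: embeddings.} Fix a finite cover of $\bT$ by balls and subordinate functions $\rho_\beta$ with $\sum\rho_\beta^2=1$. Radial parallel transport for $\nabla_x$ gives trivializations $g_\beta$ of $E$ over the balls, continuous in $x$, with bounded connection forms. Hence
\[
u=(\rho_\beta g_\beta)_\beta\colon E\to\bT\times\bC^m
\]
is a family of isometric embeddings with bounded covariant derivative. For a fixed unit vector $e$, the family $(\rho_\beta g_\beta^{-1}e)_\beta$ consists of unit sections of a multiple of $E$, also with bounded covariant derivative. Taking direct sums, we obtain for every $l$ an integer $a$ and isometric embeddings
\begin{equation}\label{E:iota}
\iota\colon\bT\times\bC^l\to E^{\oplus a}
\end{equation}
whose covariant derivative is bounded independently of $l$. The family $\nabla'$ gives $u'$ and $\iota'$ in the same way.

\emph{Step 2: a homotopy after adding a trivial bundle.} The projections $uu^*$ and $u'u'^*$ have bounded derivative along $\bT$ and the same class in $K^0(X\times\bT)$. Let $W$ be the partial isometry given by Lemma~\ref{L:Lip}(a). Then $g=(u'\oplus1)^*W(u\oplus1)$ is a family of unitary automorphisms of some $E\oplus\bC^l$, and
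\[
g^{-1}(\nabla'\oplus d)\,g-(\nabla\oplus d)
\]
is bounded. By Lemma~\ref{L:Lip}(b) we can add to $g$ a unitary with bounded derivative, on a further trivial bundle, so that $[g]=0$ in $K^1(X\times\bT)$. After adding the identity of another trivial bundle, $g$ is homotopic to the identity. Now follow the segment from $\nabla\oplus d$ to $g^{-1}(\nabla'\oplus d)g$, and then the homotopy of $g$, which does not change $|F|$. This joins $\nabla\oplus d$ to $\nabla'\oplus d$ on $E\oplus\bC^l$ with bounded curvature. The number $l$ is not controlled.

\emph{Step 3: removing the trivial bundle.} Take $\iota$ as in \eqref{E:iota} for this $l$. Let $\nabla^\flat$ be the connection on $E^{\oplus a}$ that equals $d$ on the image of $\iota$ and is the compression of $\nabla^{\oplus a}$ on the orthogonal complement. Its difference from $\nabla^{\oplus a}$ is bounded, and by the Gauss equation so is its curvature. Using a segment, then Step 2, then a segment, we obtain homotopies with bounded curvature
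\[
\nabla\oplus\nabla^{\oplus a}\simeq\nabla\oplus\nabla^\flat\simeq\nabla'\oplus\nabla^\flat\simeq\nabla'\oplus\nabla^{\oplus a}.
\]
Similarly $\nabla\oplus\nabla'^{\,\oplus a}\simeq\nabla'\oplus\nabla'^{\,\oplus a}$, using $\iota'$. If $b\ge2a$, we can now change the summands of $\nabla^{\oplus b}$ into $\nabla'$ one at a time, because at each stage at least $a$ of the other $b-1$ summands are of the same kind.
\end{proof}

\subsection{Prescribing the curvature spectrum}
We say that a path $\gamma\colon[0,1]\to\Lambda$ \emph{surrounds} $c\in\bA$ if $c$ lies in the interior, in $\bA$, of $\conv\{e^{\gamma(s)}\}$. This is an open condition on $\gamma$.

\begin{proposition}\label{P:torus}
There is a constant $R_*=R_*(N,d)$ with the following property. Let $X$ be a finite simplicial complex of dimension at most $d$, let $c\in\bA$ be rational, and let $\gamma\colon X\times[0,1]\to\Lambda$ be a continuous family of paths surrounding $c$. Then there are a non-zero bundle $E\to\bT$ with $\ch E=\rank(E)\,c$ and a family of connections $\nabla_x$, $x\in X$, on $E$ such that each $\nabla_x$ is an orthogonal direct sum $\bigoplus_j\nabla_{x,j}$ with
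\[
|F(\nabla_{x,j})-\gamma(x,s_j)\cdot\id|\le R_*\qquad\text{for some }s_j\in[0,1].
\]
\end{proposition}

The splitting is not required to be continuous in $x$. In the proof it comes from a partial flag in $E$ which is refined along the walls of a cell decomposition of $X$.

\begin{proof}
\emph{Step 1: densities.} There is a continuous function $m>0$ on $X\times[0,1]$ with
\[
\int_0^1m(x,s)\,e^{\gamma(x,s)}\,ds=c .
\]
Indeed, for fixed $x$ the barycentres of positive continuous probability densities form a convex dense subset of $\conv\{e^{\gamma(x,s)}\}$, and so they include every interior point. The forms $e^{\gamma(x,s)}$ span, so a solution of this linear equation extends continuously to nearby $x$. The local solutions can be combined by a partition of unity.

Choose $\ell$ so large that $\gamma(x,\cdot)$ varies by at most $1$ on intervals of length $(d+1)/\ell$, and put
\[
\sigma_i(x)=\int_0^{i/\ell}m(x,s)\,e^{\gamma(x,s)}\,ds,\qquad 0\le i\le\ell .
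\]
Let $G(x,i)$ be the set of integral $C$ with $|C-\gamma(x,i/\ell)|\le3$. By Lemma~\ref{L:box}, if $0<i'-i\le d+1$ then $\sigma_{i'}(x)-\sigma_i(x)$ lies in the interior of the cone generated by $\{e^C:C\in G(x,i)\}$. The same is true of $\sigma_{i'}(x'')-\sigma_i(x')$ for all $x',x''$ in a neighborhood of $x$. Shrink this neighborhood so that each $\gamma(\cdot,s)$ varies by at most $1$ on it.

\emph{Step 2: cuts.} Subdivide $X$ until every simplex lies in one of these neighborhoods. After a further barycentric subdivision, the vertices have colors $0,\dots,d$ that are distinct on each simplex. Call $i\in\{0,\dots,\ell\}$ a \emph{cut} of a simplex $\tau$ if $i\in\{0,\ell\}$ or if $i$ is congruent modulo $d+1$ to the color of a vertex $v$ of $\tau$. Its \emph{class} is $0$ for $i=0$, it is $c$ for $i=\ell$, and otherwise it is $\sigma_i(v)$.

Consecutive cuts $i<i'$ of $\tau$ differ by at most $d+1$. By Step 1, we may replace the finitely many $\sigma_i(v)$, $0<i<\ell$, by nearby rational classes, and then multiply all classes by a large integer, so that the following holds. Here $x_\tau$ denotes the barycentre of $\tau$.
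\begin{itemize}
\item[$(*)$] For consecutive cuts $i<i'$ of any simplex $\tau$, the difference of their classes is the Chern character of a sum of more than $d+N$ line bundles $L_C$ with $|C-\gamma(x_\tau,i/\ell)|\le4$.
\end{itemize}
Adding these differences along the cuts of a vertex $v$, we find bundles $B_{v,i}$ on $\bT$ whose Chern characters are the classes of its cuts, and a bundle $E$ whose Chern character is the class of the cut $\ell$.

Let $D(\tau)$ be the dual block of $\tau$. It is the cone over $\partial D(\tau)=\bigcup_{\tau'\supsetneq\tau}D(\tau')$, and it is a point if $\tau$ is maximal. The sets $D(\tau)\setminus\partial D(\tau)$ partition $X$.

\emph{Step 3: flags.} For each vertex $v$ and each cut $0<i<\ell$ of $v$, we construct a family of isometric embeddings $B_{v,i}\to E$ over $D(v)$. Denote the images by $\F_i(x)$, and set $\F_0=0$, $\F_\ell=E$. (Distinct vertices of the same color have disjoint dual blocks, so the notation is unambiguous.) We require that
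\begin{equation}\label{E:nested}
\F_{i}(x)\subset\F_{i'}(x)\qquad\text{if $x\in D(\tau)$ and $i<i'$ are cuts of $\tau$.}
\end{equation}

We use induction on $i$ and, for fixed $v$ and $i$, descending induction on the simplices $\tau\ni v$. Let $i^-$ be the cut of $\tau$ preceding $i$. We need a section, over $D(\tau)\times\bT$, of the bundle whose fibre consists of the linear isometries $B_{v,i}\to E$ with image containing $\F_{i^-}$. Over $\partial D(\tau)\times\bT$ a section is already given, because a larger simplex has more cuts and \eqref{E:nested} holds for them. The fibre maps to the Stiefel manifold of isometries $\F_{i^-}\to B_{v,i}$, and the fibre of this map is the Stiefel manifold of isometries from the complement of $\F_{i^-}$ in $B_{v,i}$ to its complement in $E$. By $(*)$, the coranks $\rank B_{v,i}-\rank\F_{i^-}$ and $\rank E-\rank B_{v,i}$ exceed $d+N$. So both Stiefel manifolds are $(d+N)$-connected, and the section extends.

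For consecutive cuts $i<i'$ of $\tau$, call $\F_{i'}\ominus\F_i$ a \emph{block} of $\tau$, with \emph{centre} $\gamma(x_\tau,i/\ell)$. It is a bundle over $D(\tau)\times\bT$. Since $D(\tau)$ is contractible, $K^0(\bT)$ is torsion-free and the rank exceeds $N$, this bundle is isomorphic to the pullback of the sum of line bundles in $(*)$. We fix an isomorphism. It gives the block a constant family of connections with curvature within $4$ of the centre, which we call the \emph{model}.

\emph{Step 4: connections.} We construct $\nabla_x$ by descending induction on $j=\dim\tau$. For $x\in D(\tau)$ it will preserve the blocks of $\tau$, and on each block its curvature will be within $R_j$ of the centre, where
\[
R_d=4,\qquad R_j=R'(R_{j+1}+3,N)+1 .
\]
At each stage we may replace $E$, the flags and the connections already constructed by direct sums of $b$ copies.

If $\tau$ is maximal, use the models. Otherwise $\nabla_x$ is already defined on $\partial D(\tau)$. For $\tau'\supsetneq\tau$, a block of $\tau$ is a sum of blocks of $\tau'$ whose centres are within $2$ of its own. So over $\partial D(\tau)$ each block of $\tau$ carries a family of connections with curvature within $R_{j+1}+2$ of the centre. Tensor with $L_{-C}$, where $C$ is integral and within $1$ of the centre. By Proposition~\ref{P:homotopy}, after passing to $b$ copies this family is homotopic to the model with $|F|\le R_j-1$. Tensoring back with $L_C$, we obtain the extension over the cone $D(\tau)$. One value of $b$ serves for all blocks of all $j$-simplices.

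Finally, $|\gamma(x,s)-\gamma(x_\tau,s)|\le1$ for $x\in D(\tau)$, so we can take $R_*=R_0+1$.
\end{proof}

\section{Proof of the $h$-principle}\label{S:proof}

We now prove that (a) implies (b) in Theorem~\ref{T:main}. Let $\Theta$ be a formal solution of rank $r$. Choose an open set $O\supset A$ such that near $\overline O$ we have $\Psi=0$, $\Theta=\Omega\cdot\id$ and $\Omega\in\U$.

\subsection{Making the Chern character constant}
We have $e^{-\Omega}\Phi=1+d(e^{-\Omega}\Psi)$. Using a partition of unity, write $e^{-\Omega}\Psi$ as a finite sum of forms $f_0\,df_1\wedge\dots\wedge df_{2j-1}$, with all the functions supported in $M\setminus\overline O$. Take these functions as the components of a map $\varphi'$ to a Euclidean space. Let $\varphi''$ be a second such map that vanishes near $A$ and is an immersion on $M\setminus O$. For $\delta>0$ put $\varphi=(\varphi',\delta\varphi'')\colon M\to\bR^N$. Then $\varphi$ vanishes near $A$, and
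\begin{equation}\label{E:constant}
\Phi=e^\Omega\wedge\varphi^*c
\end{equation}
for a constant integral form $c\in\bA$ on $\bR^N$ that does not depend on $\delta$. Define
\[
\mathcal O_y=\{C\in\Lambda:\ \Omega(y)+(\varphi^*C)(y)\in\U_y\}.
\]

\begin{lemma}\label{L:lift}
If $y\notin O$, then $\mathcal O_y$ is connected and $c\in\widehat{\mathcal O}_y$. If $\delta$ is small, there is a ball $B\subset\Lambda$ centred at $0$ such that $c\in\widehat B$ and $B\subset\mathcal O_y$ for all $y\in\overline O$.
\end{lemma}

\begin{proof}
For $y\notin O$, pullback by $\varphi$ at $y$ is surjective. So $\mathcal O_y$ is connected, and the map $\alpha\mapsto e^\Omega\wedge\varphi^*\alpha$ takes $\widehat{\mathcal O}_y$ onto $\widehat\U_y$. Let $\xi,\eta$ be constant $1$-forms with $(\varphi^*\xi)(y)=0$, and let $C\in\mathcal O_y$. Then $\widehat{\mathcal O}_y$ contains the line
\[
e^{C+t\xi\wedge\eta}=e^C+t\,\xi\wedge\eta\wedge e^C,\qquad t\in\bR .
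\]
The forms $e^C$ span the even forms, so the directions of these lines span the even part of the ideal generated by the $\xi$. This is the kernel of the pullback on even forms. Hence $\widehat{\mathcal O}_y$ is the full preimage of $\widehat\U_y$, and it contains $c$ by \eqref{E:constant}.

The same lines, with $\xi$ arbitrary, show that $\widehat\Lambda=\bA$. Thus $c\in\widehat B$ for a large ball $B$. On $\overline O$ we have $\varphi^*C=O(\delta^2)$ uniformly for $C\in B$, which gives the second claim.
\end{proof}

We fix such a $\delta$.

\subsection{Surrounding paths}
Let $\Sigma\subset\U$ be the set of all eigenforms of $\Theta$. It is compact. For $x\in\Sigma$ lying over $y\in M$, write $\mathcal O_x=\mathcal O_y$ and let $C_0(x)$ be the solution of $\Omega(y)+(\varphi^*C)(y)=x$ of least Euclidean norm. Then $C_0$ is continuous over $M\setminus O$ and zero over $\overline O$, so it is continuous on $\Sigma$.

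\begin{lemma}\label{L:paths}
There is a continuous family of paths $\gamma\colon\Sigma\times[0,1]\to\Lambda$ surrounding $c$, with $\gamma(x,s)\in\mathcal O_x$.
\end{lemma}

\begin{proof}
Let $x_1\in\Sigma$. By Lemmas~\ref{L:box} and \ref{L:lift}, the point $c$ is interior to the convex hull of finitely many forms $e^C$, with $C$ in the component of $\mathcal O_{x_1}$ containing $C_0(x_1)$. Let $\gamma_1$ be a path in that component which starts at $C_0(x_1)$ and visits these $C$. For $x$ in a neighborhood of $x_1$, the translate $\gamma_1+C_0(x)-C_0(x_1)$ lies in $\mathcal O_x$ and surrounds $c$.

Take finitely many such paths $\gamma_i$, and functions $\chi_i\colon\Sigma\to[0,1]$ supported in the corresponding neighborhoods, such that the sets $\{\chi_i=1\}$ cover $\Sigma$. The paths
\[
s\longmapsto\gamma_i(\chi_i(x)s)+C_0(x)-C_0(x_i)
\]
start at $C_0(x)$ and lie in $\mathcal O_x$ for every $x$. Run each of them forward and back, one after another.
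\end{proof}

Let $\K\subset\U$ be a compact neighborhood of the set of all $\Omega(y)+(\varphi^*\gamma(x,s))(y)$, where $x\in\Sigma$ lies over $y$. Embed $\Sigma$ in some $\bR^d$ and extend $\gamma$ continuously. The extended paths surround $c$ on a compact polyhedral neighborhood $X$ of $\Sigma$. Note that $N$, $d$, $\varphi$ and $\K$ do not depend on $\epsilon$.

\subsection{The connections}\label{SS:connections}
Let $\nu$ be a large integer, and let $c_\nu$ be obtained from $c$ by multiplying the component of degree $2j$ by $\nu^j$. The paths $\nu\gamma$ surround $c_\nu$. Proposition~\ref{P:torus} gives a bundle $E$ and connections $\nabla_x$, with an error $R_*$ that is \emph{independent of $\nu$}. Put $q=r\cdot\rank E$. For $y\in M$ with $\Theta(y)=\sum_jx_je_j$, define a connection on $E\otimes\bC^r\to\bT$ by
\[
\nabla_y=\bigoplus_j\nabla_{x_j}\otimes e_j .
\]
This is the continuous functional calculus of the commuting coefficients of $\Theta(y)$, applied to the function $x\mapsto\nabla_x$. It is therefore continuous in $y$.

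Choose a fine finite cover of $M$ by open sets $O_i\ni y_i$, with smooth subordinate functions $\rho_i$ such that $\sum\rho_i^2=1$. Put $\widetilde\nabla_y=\sum_i\rho_i(y)^2\,\nabla_{y_i}$. Each $\nabla_{y_i}$ is a direct sum of connections with curvatures within $R_*$ of constants $\nu\gamma_{ij}$, where $\gamma_{ij}$ is a value of $\gamma$ over $y_i$. If the cover is fine enough, then the forms
\[
\omega_{ij}=\Omega+\varphi^*\gamma_{ij}
\]
take values in $\K$ on $O_i$, and for $y\in O_i$ the connections $\widetilde\nabla_y$ and $\nabla_{y_i}$ differ by at most $1$, as do their curvatures.

Let $\widetilde\nabla$ be the connection on the pullback of $E\otimes\bC^r$ to $M\times\bT$ that is trivial along $M$ and equals $\widetilde\nabla_y$ on $\{y\}\times\bT$. Set
\[
\lambda=\sqrt{k/\nu},\qquad\psi_k\colon M\to M\times\bT,\quad\psi_k(y)=(y,\lambda\varphi(y)).
\]
A trivialization of $E$ over $\bR^N$ identifies $\psi_k^*(E\otimes\bC^r)$ with $M\times\bC^q$. We give $L^k\otimes\bC^q$ the connection
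\begin{equation}\label{E:nabla}
\nabla=\nabla^{L^k}\otimes1+1\otimes\psi_k^*\widetilde\nabla .
\end{equation}
It is the product connection near $A$, because $\varphi$ vanishes there. Its curvature is
\[
F(\nabla)=k\Omega+\frac k\nu\,\varphi^*F(\widetilde\nabla_y)+O(\sqrt k),
\]
where the coefficients of $F(\widetilde\nabla_y)$ are evaluated at $\lambda\varphi(y)$. The last term comes from the mixed components of $F(\widetilde\nabla)$, and its constant depends on $\nu$.

Define $\nabla^i$ over $O_i$ as in \eqref{E:nabla}, using the constant family $\nabla_{y_i}$. It splits as $\bigoplus_j\nabla^{ij}$, and $|\nabla-\nabla^i|\le\mathrm{const}\cdot\sqrt{k/\nu}$ with a constant depending only on $\varphi$. Given $\epsilon$, first take $\nu$ large. Then for all large $k$ we have, on $O_i$,
\begin{equation}\label{E:split}
|\nabla-\nabla^i|\le\epsilon\sqrt k,\qquad|F(\nabla)-F(\nabla^i)|\le\epsilon k,\qquad|F(\nabla^{ij})-k\omega_{ij}\cdot\id|\le\epsilon k .
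\end{equation}
This gives (b) with $2\epsilon$ in place of $\epsilon$, and completes the proof of Theorem~\ref{T:main}. \qed

\section{Stably symplectic line bundles}\label{S:sympl}

From now on $M$ is oriented and of dimension $2n$, and $\U=\{\omega:\omega^n>0\}$. The fibre of $\U$ is connected, and it deformation retracts onto the space $Y=SO(2n)/U(n)$ of orthogonal complex structures.

\begin{definition}
The line bundle $(L,\nabla^L)$ is \emph{stably symplectic relative to $A$} if condition (b) of Theorem~\ref{T:main} holds for this $\U$.
\end{definition}

For small $\epsilon$, the curvature of a connection as in (b) is an isomorphism $TM\otimes\bC^q\to T^*M\otimes\bC^q$, and $F(\nabla)^n$ is a positive definite matrix times a volume form.

\subsection{The existence theorem}

\begin{lemma}\label{L:hull}
The hull $\widehat\U_y$ consists of all forms in $\bA$ whose component of degree $2n$ is positive.
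\end{lemma}

\begin{proof}
The cone $\bR_{>0}\cdot\widehat\U_y$ is open, convex and invariant under $SL(T_yM)$. For $a\ne b$, the substitution $dp_a\mapsto dp_a+t\,dp_b$ acts on forms as $1+t\,dp_b\wedge\iota(\partial/\partial p_a)$, so its orbits are lines or points. The cone is therefore invariant under translation by the image of $dp_b\wedge\iota(\partial/\partial p_a)$ on even forms. Every even monomial of degree other than $0$ and $2n$ lies in one of these images. Finally, $\omega^n/n!$ takes all positive values, and only those, as $\omega$ ranges over $\U_y$.
\end{proof}

\begin{lemma}\label{L:formal}
Suppose that $M$ has a stable complex structure inducing its orientation, which near $A$ is the one defined by $\Omega$. Then a formal solution exists.
\end{lemma}

\begin{proof}
The pair $(SO/U,Y)$ is $(2n-1)$-connected. So $\Omega$ extends, from a neighborhood of $A$, to a section of $\U$ outside finitely many balls. Let $Y_r$ be the space of diagonal forms of rank $r$ with eigenforms in $Y$. It remains to show that for every map $f\colon S^{2n-1}\to Y$, some multiple $f^{\oplus r}$ is null-homotopic in $Y_r$.

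Fix $y_0\in Y$, and include $Y_r$ in $Y_{r+1}$ by adding $y_0$. By a theorem of Segal \cite{Segal}, the homotopy groups of $\bigcup_rY_r$ are the reduced connective $K$-homology groups of $Y$. These vanish in odd degrees, since $Y$ has only even cells.

Deform $f$ to maps $f_1$ and $f_2$ that equal $y_0$ on complementary closed hemispheres. On one hemisphere, interchange the summands of $f_1\oplus f_2$ by a path of rotations of $\bC^2$; these act trivially over the equator. This shows that $f\oplus f\simeq h\oplus y_0$ for some $h\colon S^{2n-1}\to Y$. By Segal's theorem, $h\oplus y_0^{\oplus a}$ is homotopic to the constant $y_0^{\oplus(a+1)}$ for some $a\ge1$. Then $f^{\oplus2a}\simeq h^{\oplus a}\oplus y_0^{\oplus a}$ can be contracted one summand at a time.
\end{proof}

\begin{theorem}\label{T:sympl}
Let $M^{2n}$ be compact and oriented, let $A\supset\partial M$ be closed, and let $M\setminus A$ be connected and non-empty. Let $(L,\nabla^L)$ be a line bundle whose curvature $\Omega$ is symplectic near $A$. Suppose that $M$ has a stable complex structure inducing its orientation, which near $A$ is the one defined by $\Omega$. Then $L$ is stably symplectic relative to $A$ if and only if
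\[
\int_{M\setminus A}\Omega^n>0 .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{T:main} applies by Lemma~\ref{L:formal}. If (a) holds, the inequality follows from Lemma~\ref{L:hull} and Stokes' theorem. Conversely, the inequality allows us to choose a positive volume form $\mu$ that equals $\Omega^n/n!$ near $A$ and has the same total integral. Since $M\setminus A$ is connected, $\mu-\Omega^n/n!=d\Psi$ with $\Psi$ compactly supported in $M\setminus A$. The form $\Phi=e^\Omega+d\Psi$ has top component $\mu$, so it satisfies (a) by Lemma~\ref{L:hull}.
\end{proof}

For $A=\emptyset$ this is the criterion \eqref{E:vol}.

\begin{example}
The connected sum of three copies of $\bC P^2$ is almost complex, and every non-trivial line bundle on it satisfies \eqref{E:vol}. It has no symplectic form \cite{Taubes}. So Theorem~\ref{T:main} fails if one insists on $q=1$.
\end{example}

\subsection{$b$-symplectic and cosymplectic manifolds}\label{SS:b}
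Let $(M,Z,\omega)$ be a closed connected oriented $b$-symplectic manifold with a prequantum line bundle $L$, as in \cite{BLS}. Thus $L|_{M\setminus Z}$ has a connection with curvature $\omega$. The principal value
\[
\mathrm{vol}(M,\omega)=\mathrm{p.v.}\int_M\frac{\omega^n}{n!}
\]
equals $\int_Mc_1(L)^n/n!$. If it is non-zero, we can make it positive by the choice of orientation. Let $M_+\subset M\setminus Z$ be the set where $\omega^n>0$.

\begin{corollary}[Stable desingularization]\label{C:b}
Let $A\subset M_+$ be compact, possibly empty, with $M\setminus A$ connected and non-empty. Give $L$ a connection on $M$ that agrees with the prequantum connection near $A$. Then $L$ is stably symplectic relative to $A$ if and only if $\int_A\omega^n/n!<\mathrm{vol}(M,\omega)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:sympl} we need only the stable complex structure, which is well known (cf.\ \cite{FMM}). Let $x$ be a defining function for $Z$ that is positive on $M_+$, and let $a\colon{}^bTM\to TM$ be the anchor. Let $\chi$ be a function supported in a collar of $Z$ disjoint from $A$, and equal to $1$ on $Z$. Modify $a\oplus x\colon{}^bTM\oplus\bR\to TM\oplus\bR$ in the collar so that its matrix, from the frame $(x\partial_x,1)$ to the frame $(\partial_x,1)$, is $\left(\begin{smallmatrix}x&-\chi\\ \chi&x\end{smallmatrix}\right)$. The result is an isomorphism that restricts to the anchor near $A$. It carries a compatible complex structure on ${}^bTM$ to the structure we need.
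\end{proof}

\begin{corollary}[Stable filling]\label{C:filling}
Let $(Z^{2n-1},\theta,\eta)$ be a closed connected cosymplectic manifold, where $\eta$ is the curvature of a line bundle. Then $Z$ bounds a compact manifold $W$ to which the line bundle extends, with curvature $\eta+dt\wedge\theta$ on a collar, in such a way that it is stably symplectic relative to $\partial W$.
\end{corollary}

\begin{proof}
On $Z\times\bR$, subtracting $2\pi\i\,t\theta$ from the pulled back connection gives the symplectic curvature $\eta+dt\wedge\theta$. The complex bordism groups of $\bC P^\infty$ vanish in odd degrees. So $Z$ bounds a connected manifold $W_0$ to which the stable complex structure and the line bundle extend. Extend the connection to $W_0$ arbitrarily, and set $W=W_0\cup(Z\times[0,R])$. The total volume is positive for large $R$, so Theorem~\ref{T:sympl} applies.
\end{proof}

\section{Dirac operators and quantization}\label{S:Dirac}

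Let $M$ be closed, and let $L$ be stably symplectic relative to $A$ as in Theorem~\ref{T:sympl}. Let $\mu$ be any volume form as in the proof of that theorem, and let $\nabla$ be the connection \eqref{E:nabla} built from the corresponding $\Phi$. Fix a spin-c structure with spinor bundle $S=S^+\oplus S^-$ and a Clifford connection. Our conventions are $c(v)^2=-|v|^2$, with grading $\i^nc(e_1)\cdots c(e_{2n})$ in an oriented orthonormal frame.

Let $D$ be the Dirac operator on $S\otimes L^k\otimes\bC^q$, and let $P$ be the orthogonal projection onto $H_k=\ker D$. Put
\[
T_f=PfP,\qquad\hbar=\frac1{2\pi k}.
\]
Let $e_{ij}$ be the projections onto the summands of $\nabla^i$. For a real function $g$, define vector fields $v_{ij}$ on $O_i$ by $\iota(v_{ij})\omega_{ij}=dg$, and set
\begin{equation}\label{E:v}
v_g=\sum_i\rho_i^2\sum_je_{ij}\,v_{ij},\qquad\{f,g\}_\nabla=df(v_g).
\end{equation}
Thus $v_g$ is a vector field with values in Hermitian endomorphisms, and $\{f,g\}_\nabla$ is the bracket of an approximate inverse of $F(\nabla)/k$. Near $A$ all the $\omega_{ij}$ equal $\Omega$, so there it is the Poisson bracket of $\Omega$.

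\begin{theorem}\label{T:Dirac}
There is a constant $C$, independent of $\epsilon$, such that the following hold for every small $\epsilon$, as $k\to\infty$. Here $f,g$ are smooth real functions.
\begin{itemize}
\item[(a)] For large $k$, the space $H_k$ consists of sections of $S^+\otimes L^k\otimes\bC^q$, and the non-zero spectrum of $D^2$ lies in $[k/C,\infty)$. In particular $\dim H_k=q\cdot\ind(D^+_{L^k})$, where $D_{L^k}$ is the Dirac operator on $S\otimes L^k$.
\item[(b)] For large $k$, $\|T_fT_g-T_{fg}\|\le C\hbar\,\|df\|_\infty\|dg\|_\infty$, and
\[
\Big\|\frac\i\hbar[T_f,T_g]-P\{f,g\}_\nabla P\Big\|\le C\epsilon\,\|df\|_\infty\|dg\|_\infty+o(1).
\]
\item[(c)] $q^{-1}k^{-n}\Tr T_f\to\int_Mf\mu$, and $\|T_f\|\to\|f\|_\infty$.
\end{itemize}
\end{theorem}

In the proof, $C$ denotes constants that depend only on the metric, the Clifford connection and $\K$. Constants $C'$ may also depend on $\epsilon$, but not on $k$.

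\subsection{The vanishing theorem}
We begin with one summand $\nabla^{ij}$, where the estimate is the standard one of \cite{GU,BU,Braverman,MM1}. Write $\omega_{ij}=\sum_ab_a\,e^{2a-1}\wedge e^{2a}$ in an oriented orthonormal frame, with $b_a\ge b>0$ and $b$ depending only on $\K$. Let $J$ be the orthogonal complex structure in the polar decomposition of $\omega_{ij}$. Let $s$ be a spinor with values in this summand and compact support in $O_i$. Integrating by parts in the inequalities $\sum_a\|\nabla^{ij}_{e_a}s\pm\i\nabla^{ij}_{Je_a}s\|^2\ge0$, and using \eqref{E:split}, we obtain
\[
\|\nabla^{ij}s\|^2\ge2\pi k\int\sum_ab_a|s|^2-(C\epsilon k+C'\sqrt k)\|s\|^2 .
\]
Up to an error of at most $C\epsilon k+C$, the curvature term in the Lichnerowicz formula is $-2\pi k\sum_ab_a\Gamma_a$, where $\Gamma_a=\i\,c(e_{2a-1})c(e_{2a})$. The $\Gamma_a$ are commuting involutions whose product is the grading. So on $S^-$ this term is at least $-2\pi k\sum_ab_a+4\pi kb$. Summing over $j$, we find that the Dirac operator $D^i$ of $\nabla^i$ satisfies
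\[
\|D^is\|^2\ge\big((4\pi b-C\epsilon)k-C'\sqrt k\big)\|s\|^2
\]
on negative spinors supported in $O_i$.

By \eqref{E:split}, $D-D^i$ is an endomorphism of norm at most $C\epsilon\sqrt k$. Moreover $\|Ds\|^2\ge\sum_i\|D(\rho_is)\|^2-C'\|s\|^2$. Hence $D^2\ge k/C$ on negative spinors, for small $\epsilon$ and large $k$. The non-zero spectra of $D^2$ on positive and negative spinors agree, which proves (a).

\subsection{Toeplitz operators}
Normalize $\|df\|_\infty=\|dg\|_\infty=1$, write $v=v_g$, and let $s\in H_k$ be a unit vector. Since $D(gs)=c(dg)s$, part (a) gives $\|(1-P)gP\|\le C\sqrt\hbar$. The first estimate in (b) follows, because
\[
T_{fg}-T_fT_g=Pf(1-P)gP .
\]

The Lichnerowicz formula gives $\|\nabla s\|\le C\sqrt k$. The projections $e_{ij}$ are parallel for $\nabla^i$. So \eqref{E:split} and \eqref{E:v} give, for large $k$,
\[
|v|\le C,\qquad|\nabla v|\le C\epsilon\sqrt k,\qquad\Big|\sum_av^aF(\nabla)_{ab}-k\,(dg)_b\Big|\le C\epsilon k .
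\]
Put $\nabla_v=\sum_av^a\nabla_a$. Commuting $D$ past $\nabla_v$ and past $c(v)$, and using $Ds=0$, we obtain
\[
D\nabla_vs=2\pi\i k\,c(dg)s+O(\epsilon k),\qquad Dc(v)s=-2\nabla_vs+O(\epsilon\sqrt k).
\]
The first formula says that $D(gs+\i\hbar\nabla_vs)=O(\epsilon)$. By (a) and the second formula,
\[
(1-P)gs=\frac{\i\hbar}2\,Dc(v)s+O(\epsilon\sqrt\hbar).
\]
Apply $Pf(1-P)$, which has norm at most $C\sqrt\hbar$, and use $PfD=-Pc(df)$. This gives
\[
Pf(1-P)gP=-\frac{\i\hbar}2\,Pc(df)c(v)P+O(\epsilon\hbar).
\]
Subtracting this identity from its adjoint, we find
\[
[T_f,T_g]=\frac{\i\hbar}2\,P\big(c(v)c(df)+c(df)c(v)\big)P+O(\epsilon\hbar)=-\i\hbar\,P\,df(v)\,P+O(\epsilon\hbar),
\]
which proves (b).

\subsection{The trace}
Fix $\epsilon$. On $M\times\bT$ we have $\tr e^{F(\widetilde\nabla)}=q\,c_\nu+d\Xi$ for a fixed form $\Xi$. Since $\lambda^2\nu=k$, it follows from \eqref{E:constant} that the top component of $\tr e^{F(\nabla)}$ is $qk^n\mu$ plus the differential of a form of size $O(k^{n-1/2})$. The lower components are $O(k^{n-1})$.

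Multiply the metric by $k$, so that the Dirac operator becomes $D_1=k^{-1/2}D$. By \eqref{E:nabla}, the rescaled manifolds and bundles have bounded geometry uniformly in $k$. So the heat kernel estimates and the local index theorem hold uniformly \cite{Roe}. For $I_k(t)=k^{-n}\Str(fe^{-tD_1^2})$, these facts and Stokes' theorem give
\[
I_k(t)=q\int_Mf\mu+O(t)+O(k^{-1/2}),\qquad0<t\le1 .
\]
For $t$ in a compact subset of $(0,\infty)$ we have $\Tr e^{-tD_1^2}=O(k^n)$, and therefore
\[
I_k'(t)=\tfrac12k^{-n}\Str\big([D_1,f]D_1e^{-tD_1^2}\big)=O(k^{-1/2}).
\]
By (a), $I_k(t)=k^{-n}\Tr T_f+O(e^{-t/C})$ for $t\ge1$. Comparing a small value of $t$ with a large one gives the first limit in (c). Applying it to the powers $f^{2j}$ and using (b), we get $\liminf\|T_f\|\ge\|f\|_\infty$. The opposite inequality holds for every $k$. This completes the proof of Theorem~\ref{T:Dirac}. \qed

\begin{corollary}
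Let $(M,Z,\omega)$ be as in Section~\ref{SS:b}. Let $A\subset M_+$ be compact, with connected complement and with $\int_A\omega^n/n!<\mathrm{vol}(M,\omega)$. Then for every small $\epsilon$ there are an integer $q$ and, for large $k$, Hilbert spaces $H_k$ with
\[
\dim H_k=q\cdot Q(M,Z,k\omega),
\]
carrying Toeplitz operators that satisfy Theorem~\ref{T:Dirac}. On $A$, the bracket $\{f,g\}_\nabla$ is the Poisson bracket of $\omega$ and $\mu$ is the Liouville form.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{C:b} with Theorem~\ref{T:Dirac}, using the canonical spin-c structure of \cite{BLS}. For that structure it is shown in \cite{BLS} that $\ind(D^+_{L^k})=Q(M,Z,k\omega)$.
\end{proof}

\appendix

\section{$K$-theory with bounded derivatives}

The following lemma is a variant, for families, of the Lipschitz control in \cite{WXY}. Here $d$ denotes the derivative along $\bT$.

\begin{lemma}\label{L:Lip}
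For every $R$ there is $R''=R''(R,N)$ such that the following hold for every finite complex $X$.
\begin{itemize}
\item[(a)] Let $e,e'$ be families over $X$ of projection-valued matrix functions on $\bT$, with $|de|,|de'|\le R$ and $[e]=[e']$ in $K^0(X\times\bT)$. Then for some $l$ there is a family $W$ of partial isometries from $e\oplus1_l$ to $e'\oplus1_l$ with $|dW|\le R''$.
\item[(b)] Every class in $K^1(X\times\bT)$ is represented by a family $h$ of unitaries with $|dh|\le R''$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that for each $i$ there is a counterexample over some $X_i$ for the value $R''=i$. Let $\mathbb K$ be the algebra of compact operators and let $B=\prod_iC(X_i,\mathbb K)$. For stable $C^*$-algebras, $K$-theory commutes with products \cite[Section 2.7]{WY}. Moreover $K_*(C(\bT,B))=K^*(\bT)\otimes K_*(B)$, with $K^*(\bT)$ free of finite rank. Hence the natural map
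\begin{equation}\label{E:product}
K_*(C(\bT,B))\longrightarrow\prod_iK^*(X_i\times\bT)
\end{equation}
is an isomorphism. The projections $(1_{l_i})_i$ form an approximate unit for $C(\bT,B)$, so its $K$-theory is the direct limit of that of the corresponding corners.

For (a), the sequences $e=(e_i)$ and $e'=(e_i')$ are uniformly Lipschitz along $\bT$, so they define projections in $C(\bT,B)$. By \eqref{E:product} they have the same class. Hence there is a partial isometry from $e\oplus(1_{l_i})$ to $e'\oplus(1_{l_i})$, for some sequence $l_i$. Approximate it by a smooth function on $\bT$, multiply on the two sides by these projections, and take the polar part. The components of the result have uniformly bounded derivative, which is a contradiction for large $i$.

For (b), by \eqref{E:product} the given sequence of classes comes from a unitary matrix over a corner of $C(\bT,B)$. Smoothing it along $\bT$ gives a contradiction in the same way.
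\end{proof}

\end{document}
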